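\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1.25in,bottom=1.25in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\nM}{\nabla_M}
\newcommand{\divG}{\operatorname{div}_\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uD}{\underline{D}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tu}{\widetilde{\mathbf{u}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}_\Gamma}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
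\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[A short existence proof for the surface Beris--Edwards model]
{A short proof of existence of weak solutions\\ of the surface Beris--Edwards model}
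\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76D03, 76A15, 35R01, 35D30, 35Q35}
\keywords{weak solution, liquid crystal, PDEs on manifolds, Beris--Edwards, Galerkin method}

\begin{abstract}
We give a short proof of the theorem of Benavides, Nochetto and Shakipov (2026) that the
\emph{surface Beris--Edwards} model has weak solutions on a closed hypersurface of dimension
$d\in\{2,3\}$. We write the model as one equation for the state, driven by the variational
derivative of the energy, and approximate it on arbitrary finite-dimensional subspaces.
Pairing the state with that derivative yields the strong convergence of the velocity and of the
gradient of the Q-tensor in a single step. The argument uses no eigenfunctions, Stokes
regularity, interpolation inequalities or Aubin--Lions theorem, and it lowers the required
regularity of the hypersurface from $C^{2,1}$ to $C^{1,1}$. We also recover the pressure.
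\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic liquid crystal is a fluid of rod-like molecules that tend to align with their
neighbors. In the Landau--de Gennes theory this alignment is recorded by a symmetric traceless
matrix, the \emph{Q-tensor} \cite{dGP}, and the Beris--Edwards model \cite{BE} couples its
evolution to the Navier--Stokes equations. Versions of the model for curved films are due to
Nestler and Voigt \cite{NeV}, Bouck, Nochetto and Yushutin \cite{BNY}, and Nitschke and Voigt
\cite{NiV}. We consider the one in \cite{BNY}, where the surface is stationary and the molecules
may point out of the tangent plane.

Benavides, Nochetto and Shakipov \cite{BNS} proved that this model has weak solutions on
hypersurfaces of class $C^{2,1}$. Theirs is the only existence proof for it that we know of.
It is a Faedo--Galerkin argument with eigenfunctions of the tensor Laplacian and of the surface
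Stokes operator, and it rests on the regularity theory for the latter developed in \cite{BNSb}.
The eigenfunctions provide uniform bounds for the second derivatives of the Q-tensor and for
both time derivatives. Four applications of the Aubin--Lions--Simon theorem then give
compactness, and the limit is taken term by term.

The purpose of this paper is to show that none of this spectral theory and none of these
additional bounds is needed. We also use a Galerkin method, but we apply it to the \emph{state}
$z=(\bu,\bQ)$ and to the \emph{variational derivative} $y=(\bu,-\bH)$ of the energy, where $\bu$
is the velocity, $\bQ$ the Q-tensor and $\bH$ the molecular field. Each nonlinear term of the
evolution equation is bilinear in $(z,y)$, and the energy law makes $y$ converge weakly. So it is
enough that $z$ converge strongly in the energy norm. This follows from the identity
\begin{equation}\label{eq:idea}
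\langle y,z\rangle=\|z\|_{L^2\times H^1}^2+\text{lower-order terms},
\end{equation}
where $\langle\cdot,\cdot\rangle$ is an $L^2$ product. Its left side passes to weak limits,
because the velocity has a spare derivative in $y$ and the Q-tensor has a spare derivative in $z$.
Hence the norms on the right converge. Identity \eqref{eq:idea} holds in any Galerkin space, so
no special basis is required. Compactness comes from the theorems of Rellich and
Arzel\`a--Ascoli. Elliptic regularity enters the existence proof once, at the very end, and only
for the scalar Poisson equation.

\subsection{Governing equations}

Throughout, $d\in\{2,3\}$ and $\G\subset\mathbb{R}^{d+1}$ is a compact connected hypersurface of
class $C^{1,1}$ without boundary, with outward unit normal $\bnu$. Put
$\bP=\bI-\bnu\otimes\bnu$. For a scalar $q$, the tangential gradient $\nM q=\nG q=\bP\nabla q$
has components $\uD_i q$. For a vector field $\bv$ we set
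\[
(\nM\bv)_{ij}=\uD_jv_i,\qquad \nG\bv=\bP\nM\bv,\qquad
\bD\bv=\tfrac12(\nG\bv+\nG^T\bv),\qquad \divG\bv=\tr\nM\bv .
\]
The shape operator $\bB=\nM\bnu$ is bounded and symmetric, and $\bB\bnu=0$. On matrices,
$\divG$ acts by rows, while $\nM$ and $\Delta_M=\divG\nM$ act entrywise. We sum over repeated
indices, and write $((\nM\bQ)\bv)_{ij}=\bv\cdot\nM Q_{ij}$ and $\bH:\nM\bQ=H_{ij}\nM Q_{ij}$.

Let $\rho,\mu,L,M,c>0$ and $a,b\in\mathbb{R}$, and let $\cP$ be the orthogonal projection onto
symmetric traceless matrices. The model involves the following quantities.
\begin{itemize}
\item The \emph{bulk potential} and the \emph{molecular field} are
\[
F[\bQ]=\tfrac a2|\bQ|^2-\tfrac b3\,\bQ:\bQ^2+\tfrac c4|\bQ|^4,\qquad
\bH[\bQ]=L\Delta_M\bQ-\cP F'[\bQ].
\]
\item The \emph{corotation tensor} is $\bS[\bQ,\bv]=\bOm(\bv)\bQ-\bQ\bOm(\bv)$, where
\[
\bOm(\bv)=\tfrac12(\nG\bv-\nG^T\bv)+\bB\bv\otimes\bnu-\bnu\otimes\bB\bv .
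\]
\item The \emph{Ericksen stresses} are $\bSig=\bQ\bH-\bH\bQ$ and $\bSig_\G=\bP\bSig\bP$.
\end{itemize}
The unknowns are a tangential velocity $\bu$, a symmetric traceless matrix field $\bQ$ and a
pressure $\pi$. With $\bH=\bH[\bQ]$, they satisfy
\begin{equation}\label{eq:BE}
\begin{aligned}
\partial_t\bQ+(\nM\bQ)\bu&=M\bH+\bS[\bQ,\bu],\\
\rho\big(\partial_t\bu+(\nG\bu)\bu+\nG\pi\big)
&=\bP\divG(2\mu\bD\bu+\bSig_\G)-\bH:\nM\bQ-2\bB\bSig\bnu,\\
\divG\bu&=0,
\end{aligned}
\end{equation}
and start from data $(\bu_0,\bQ_0)$. The total energy is
\[
E(\bu,\bQ)=\int_\G\frac\rho2|\bu|^2+\frac L2|\nM\bQ|^2+F[\bQ].
\]

\subsection{Related work in flat domains}

Weak solutions were constructed in the whole space by Paicu and Zarnescu \cite{PZ1,PZ2} and
recently by Zhang, Soe and Xu \cite{ZSX}. Bounded domains were treated by Abels, Dolzmann and
Liu \cite{ADL} and by Guill\'en-Gonz\'alez and Rodr\'iguez-Bellido \cite{GR}, whose methods are
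the starting point of \cite{BNS}.

Two works are closer to our argument. Galerkin approximation with an arbitrary basis, followed
by the Arzel\`a--Ascoli theorem for the coefficients, is the original method of Hopf \cite{Hopf}
for the Navier--Stokes equations. Benavides and Weber \cite{BW} prove convergence of a fully
discrete finite element scheme for the flat Beris--Edwards system. They keep $\bH$ as a separate
unknown and use its equation to show that the norms of $\nabla\bQ$ converge, with no discrete
$H^2$ bound. The Q-tensor component of \eqref{eq:idea} is this idea. Such splittings are
classical for the Cahn--Hilliard equation \cite{EFM}, and pairings like \eqref{eq:idea} are
familiar from doubly nonlinear parabolic problems \cite{AL}. Our contribution is to arrange the
surface model so that one identity handles both unknowns and one trilinear estimate handles all
the nonlinear terms of the evolution equation.

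\subsection{Main results}

We follow the notation of \cite{BNS}. The norms of $W^{m,p}(\G)$, $H^m(\G)$ and $L^2(\G)$ are
$\|\cdot\|_{m,p}$, $\|\cdot\|_m$ and $\|\cdot\|$. We write $(\cdot,\cdot)$ for the integral of a
product over $\G$, and $p^*=p/(p-1)$. Bold letters denote spaces of vector fields and blackboard
letters spaces of matrix fields. The subscript $\#$ means zero mean, $t$ means tangential, and
$S$ means symmetric and traceless. The subscript $t,\sigma$ selects the tangential fields with
$(\bv,\nG q)=0$ for all $q\in H^1$. We abbreviate $L^p(0,T;V)$ to $L^p(V)$, and
$BC_w([0,T];V)$ is the space of bounded weakly continuous maps into $V$.

\begin{definition}[weak solution]\label{def:weak}
Let $T>0$, $\bu_0\in\bL^2_{t,\sigma}$ and $\bQ_0\in\bbH^1_S$. A \emph{weak solution} of
\eqref{eq:BE} is a pair
\[
\bu\in BC_w([0,T];\bL^2_{t,\sigma})\cap L^2(\bH^1_{t,\sigma}),\qquad
\bQ\in BC_w([0,T];\bbH^1_S)\cap L^2(\bbH^2_S)
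\]
with the following properties, where $\bH=\bH[\bQ]$.
\begin{enumerate}
\item For all $\bw\in C^1([0,T];\bW^{1,4}_{t,\sigma})$ and $\bPsi\in C^1([0,T];\bbH^1_S)$ that
vanish at $t=T$,
\begin{multline}\label{eq:wmom}
\cR(\bw):=\int_0^T\Big[-\rho(\bu,\partial_t\bw)+\rho((\nG\bu)\bu,\bw)+2\mu(\bD\bu,\bD\bw)\\
+(\bSig_\G,\nG\bw)+(\bH:\nM\bQ+2\bB\bSig\bnu,\bw)\Big]dt-\rho(\bu_0,\bw(0))=0
\end{multline}
and
\begin{equation}\label{eq:wkin}
\int_0^T\Big[-(\bQ,\partial_t\bPsi)+\big((\nM\bQ)\bu-\bS[\bQ,\bu]-M\bH,\bPsi\big)\Big]dt
=(\bQ_0,\bPsi(0)).
\end{equation}
\item For every $t\in[0,T]$,
\begin{equation}\label{eq:wen}
E(\bu(t),\bQ(t))+\int_0^t\big(2\mu\|\bD\bu\|^2+M\|\bH\|^2\big)\,ds\le E(\bu_0,\bQ_0).
\end{equation}
\end{enumerate}
\end{definition}

\begin{thm}[existence of weak solutions]\label{thm:exist}
Let $d\in\{2,3\}$ and let $\G$ be of class $C^{1,1}$. System \eqref{eq:BE} has a weak solution
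for all $T>0$, $\bu_0\in\bL^2_{t,\sigma}$ and $\bQ_0\in\bbH^1_S$.
\end{thm}

\begin{thm}[recovery of the pressure]\label{thm:pressure}
For each weak solution there is a unique $\pi\in L^2(L^{4/3}_\#)$ such that
\begin{equation}\label{eq:wpress}
\cR(\bw)=\rho\int_0^T(\pi,\divG\bw)\,dt
\qquad\text{for all }\bw\in C^1([0,T];\bW^{1,4}_t)\text{ with }\bw(T)=0 .
\end{equation}
The test functions $\eta(t)\bP\bphi$, with $\eta\in C^1_c(0,T)$ and $\bphi$ smooth on
$\mathbb{R}^{d+1}$, already determine $\pi$. For every $\varepsilon\in(0,1)$ there is
$C=C(\G,\varepsilon,\rho,\mu)$ with
\begin{equation}\label{eq:pest}
\|\pi\|_{L^2(L^{(d+\varepsilon)^*})}\le C\Big(\|\bu\|_{L^2(\bH^1)}\|\bu\|_{L^\infty(\bL^2)}
+\|\bu\|_{L^2(\bL^2)}+\|\bQ\|_{L^\infty(\bbH^1)}\|\bH[\bQ]\|_{L^2(\bbL^2)}\Big).
\end{equation}
\end{thm}

These statements contain the two main results of \cite[Theorems 1.6 and 1.7]{BNS}. There $\G$ is
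of class $C^{2,1}$, inequality \eqref{eq:wen} is required for a.e.\ $t$, and the test velocities
take values in $\bH^2_{t,\sigma}$ for \eqref{eq:wmom} and in $\bW^{2,d+\varepsilon}_t$ for
\eqref{eq:wpress}. Both spaces embed in $\bW^{1,4}$, and on such a surface the second one
contains the fields $\bP\bphi$.

Section~\ref{sec:prelim} collects the surface calculus we need and puts \eqref{eq:BE} in compact
form. Section~\ref{sec:exist} proves the two theorems.

\section{Preliminaries on the surface and on the structure of the model}\label{sec:prelim}

\subsection{Surface calculus}

We use the following textbook facts, each obtained from its flat version in graph charts.
Restrictions of smooth functions on $\mathbb{R}^{d+1}$ are dense in $W^{m,p}$ for $m\le2$ and
$p<\infty$. We have $H^1\subset L^6$, $H^2\subset W^{1,4}$ and $W^{1,p}\subset L^\infty$ for
$p>d$, and the embedding $H^1\subset L^4$ is compact. The divergence of a tangential $\bH^1$
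field has integral zero. Since $\divG(q\bnu)=q\tr\bB$, this gives
\begin{equation}\label{eq:div}
\int_\G\divG\bg=\int_\G\tr(\bB)\,\bg\cdot\bnu\qquad\text{for all }\bg\in\bH^1 .
\end{equation}

\begin{proposition}[scalar Poisson problem]\label{prop:poisson}
Let $2\le p<\infty$ and $f\in L^p_\#$. There is a unique $\phi=\Delta_M^{-1}f\in H^1_\#$ with
$(\nG\phi,\nG q)=-(f,q)$ for all $q\in H^1$. It lies in $W^{2,p}$, solves $\Delta_M\phi=f$ a.e.,
and satisfies $\|\phi\|_{2,p}\le C\|f\|_{0,p}$.
\end{proposition}

This is the Lax--Milgram lemma together with interior regularity
\cite[Theorems 8.8 and 9.11, Lemma 9.16]{GT} in charts, where the metric is Lipschitz; see also
\cite{BNSa}. Theorem~\ref{thm:exist} needs only $p=2$.

The next lemma is a classical Bochner-type formula \cite{Yano}. We prove it because $\G$ is only
$C^{1,1}$. Put $\Ric=\tr(\bB)\bB-\bB^2$.

\begin{lemma}[Bochner formula and Korn's inequality]\label{lem:korn}
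The matrix $\nG\nG\phi$ is symmetric for $\phi\in H^2$. For $\bv\in\bH^1_{t,\sigma}$ and
$\bw\in\bH^1_t$,
\begin{equation}\label{eq:bochner}
(\nG\bv,\nG^T\bw)=-(\Ric\,\bv,\bw),\qquad\qquad
\|\bv\|_1^2\le2\|\bD\bv\|^2+C\|\bv\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\phi$ smooth on $\mathbb{R}^{d+1}$, differentiating
$\uD_i\phi=\partial_i\phi-\nu_i\,\bnu\cdot\nabla\phi$ gives
\[
\uD_j\uD_i\phi=\big(\bP\,\nabla^2\phi\,\bP-(\bnu\cdot\nabla\phi)\bB\big)_{ij}
-\nu_i(\bB\nM\phi)_j .
\]
The first matrix on the right is symmetric and equals $\nG\nG\phi$, so the first claim follows by
density. We also obtain the commutation rule
$(\uD_j\uD_i-\uD_i\uD_j)\phi=\nu_j(\bB\nM\phi)_i-\nu_i(\bB\nM\phi)_j$; cf.\ \cite{DE}.
For $\bw$ smooth on $\mathbb{R}^{d+1}$, this rule and $\bv\cdot\bnu=0$ give
\[
\divG\big((\nM\bw)\bv\big)=\tr(\nM\bv\,\nM\bw)+\bv\cdot\nG\divG\bw+\bnu\cdot(\nM\bw)\bB\bv .
\]
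The middle term on the right integrates to zero, and the trace equals $\nG\bv:\nG^T\bw$. By
\eqref{eq:div},
\[
(\nG\bv,\nG^T\bw)=\int_\G\bnu\cdot(\nM\bw)\big(\tr(\bB)\bv-\bB\bv\big).
\]
This extends by density to all $\bw\in\bH^1$. For tangential $\bw$, differentiating
$\bw\cdot\bnu=0$ gives $(\nM\bw)^T\bnu=-\bB\bw$, and the identity in \eqref{eq:bochner} follows.
For the inequality, take $\bw=\bv$ and use
$|\nM\bv|^2=|\nG\bv|^2+|\bB\bv|^2=2|\bD\bv|^2-\nG\bv:\nG^T\bv+|\bB\bv|^2$.
\end{proof}

\subsection{Compact form of the model}

All the coupling in \eqref{eq:BE} is carried by the bilinear map
\[
\bT[\bQ,\bv]:=(\nM\bQ)\bv-\bS[\bQ,\bv].
\]
Indeed, for symmetric $\bQ$ and $\bH$ the matrix $\bSig=\bQ\bH-\bH\bQ$ is skew, and cyclicity of
the trace gives $-\bH:\bS[\bQ,\bv]=\bSig:\bOm(\bv)=\bSig:\nG\bv+2\,\bB\bv\cdot\bSig\bnu$. Hence
\begin{equation}\label{eq:coupling}
\bH:\bT[\bQ,\bv]=\bSig_\G:\nG\bv+(\bH:\nM\bQ+2\bB\bSig\bnu)\cdot\bv .
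\end{equation}
This is the cancellation behind the energy laws in \cite{BNY,BNS}.

We use three spaces of pairs:
\[
Z=\bW^{1,4}_{t,\sigma}\times\bbH^1_S,\qquad
Y=\bH^1_{t,\sigma}\times\bbL^2_S,\qquad
X=\text{the closure of $Z$ in }\bL^2_{t,\sigma}\times\bbH^1_S .
\]
They are separable, $X$ and $Y$ are Hilbert spaces, and $Z$ embeds in both. We write their
elements as $z=(\bu,\bQ)\in X$, $y=(\tu,-\bH)\in Y$ and $\zeta=(\bv,\bR)\in Z$. For now $\tu$
and $\bH$ are independent variables. The weighted $L^2$ product of pairs and the inner product of
$X$ are
\[
\langle z,\zeta\rangle=\rho(\bu,\bv)+(\bQ,\bR),\qquad
(z,\zeta)_X=\rho(\bu,\bv)+L(\nM\bQ,\nM\bR)+L(\bQ,\bR),
\]
and $\|z\|_{Y'}:=\sup\{\langle y,z\rangle:\|y\|_Y\le1\}$. The energy becomes
\[
E(z)=\tfrac12\|z\|_X^2+G(z),\qquad G(z):=\int_\G F[\bQ]-\tfrac L2|\bQ|^2 .
\]
Finally, set
\begin{align*}
\cA(y,\zeta)&=2\mu(\bD\tu,\bD\bv)-M(\bH,\bR),\\
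\cB(z,y,\zeta)&=\rho((\nG\tu)\bu,\bv)+(\bT[\bQ,\tu],\bR)+(\bH,\bT[\bQ,\bv]).
\end{align*}
Note that $\cA(y,y)=2\mu\|\bD\tu\|^2+M\|\bH\|^2$. By \eqref{eq:coupling}, system \eqref{eq:BE}
formally reads
\begin{equation}\label{eq:compact}
\langle\partial_tz,\zeta\rangle+\cA(y,\zeta)+\cB(z,y,\zeta)=0,\qquad
\langle y,\zeta\rangle=E'(z)\zeta\qquad\text{for all }\zeta\in Z .
\end{equation}

\begin{proposition}[structure of the model]\label{prop:structure}\leavevmode
\begin{enumerate}
\item[(i)] The form $\cA$ is bounded, symmetric and nonnegative on $Y\times Y$. The form $\cB$ is
bounded and trilinear on $X\times Y\times Z$, and $\cB(z,y,y)=0$ for $z\in X$, $y\in Z$.
\item[(ii)] $G\in C^1(X)$ is bounded below, and $G$ and $G'$ are bounded on bounded sets.
\item[(iii)] If $z_k\wto z$ in $X$, then $G(z_k)\to G(z)$, $G'(z_k)\to G'(z)$ in $X'$, and
$\|z_k-z\|_{Y'}\to0$.
\end{enumerate}
\end{proposition}

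\begin{proof}
(i) The claims on $\cA$ are clear. We have
$|\bT[\bQ,\bv]|\le C(|\nM\bQ|\,|\bv|+|\bQ|\,|\nM\bv|+|\bQ|\,|\bv|)$ pointwise. H\"older's
inequality and the embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ therefore give
\[
\|\bT[\bQ,\tu]\|_{0,4/3}\le C\|\bQ\|_1\|\tu\|_1,\qquad
\|\bT[\bQ,\bv]\|\le C\|\bQ\|_1\|\bv\|_{1,4},\qquad
\|(\nG\tu)\bu\|_{0,1}\le\|\tu\|_1\|\bu\| .
\]
The same embeddings, applied to $\bR$ and $\bv$, show that $\cB$ is bounded. If $\zeta=y\in Z$,
the two terms with $\bT$ cancel. What remains is $\frac\rho2(\bu,\nG|\tu|^2)$, which vanishes
because $|\tu|^2\in H^1$.

(ii) $G$ is a continuous polynomial of degree four in $\bQ\in\bbL^4$. Its integrand is bounded
below because $c>0$.

(iii) By Rellich's theorem $\bQ_k\to\bQ$ in $\bbL^4$, which gives the first two claims. By the
same theorem the unit ball of $\bH^1$ is precompact in $\bL^2$, so $(\bu_k-\bu,\tu)\to0$
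uniformly for $\tu$ in that ball. Together with $\|\bQ_k-\bQ\|\to0$, this gives the third claim.
\end{proof}

\section{Existence of weak solutions}\label{sec:exist}

We may assume that $z_0:=(\bu_0,\bQ_0)\in X$. Indeed, replacing $\bu_0$ by its orthogonal
projection onto the $\bL^2$ closure of $\bW^{1,4}_{t,\sigma}$ does not change \eqref{eq:wmom}
and does not increase the right side of \eqref{eq:wen}. (By Remark~\ref{rem:initial} below, this
projection is $\bu_0$ itself.)

\subsection{Galerkin method}

Choose any increasing finite-dimensional subspaces $Z_n=\cV_n\times\cQ_n$ of $Z$ whose union
$Z_\infty$ is dense in $Z$, and hence in $X$. We look for $z_n(t)=(\bu_n,\bQ_n)\in Z_n$ and
$y_n(t)\in Z_n$ that solve \eqref{eq:compact} on $Z_n$:
\begin{subequations}\label{eq:gal}
\begin{align}
\langle\partial_tz_n,\zeta\rangle+\cA(y_n,\zeta)+\cB(z_n,y_n,\zeta)&=0
&&\text{for all }\zeta\in Z_n,\label{eq:gal1}\\
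\langle y_n,\zeta\rangle&=(z_n,\zeta)_X+G'(z_n)\zeta
&&\text{for all }\zeta\in Z_n.\label{eq:gal2}
\end{align}
\end{subequations}
We let $z_n(0)$ be the $X$-orthogonal projection of $z_0$ onto $Z_n$, so that $z_n(0)\to z_0$ in
$X$. Equation \eqref{eq:gal2} determines $y_n$ as a polynomial function of $z_n$, and the choice
$\zeta=(\bv,0)$ shows that its first component is $\bu_n$. We write $y_n=(\bu_n,-\bH_n)$. Then
\eqref{eq:gal1} is an ordinary differential equation with polynomial right side, and it has a
unique maximal solution.

\subsection{Energy law and a-priori estimate}

\begin{proposition}[discrete energy law]\label{prop:energy}
The solution of \eqref{eq:gal} exists for all $t\ge0$ and satisfies
\begin{equation}\label{eq:den}
E(z_n(t))+\int_0^t\cA(y_n,y_n)\,ds=E(z_n(0)).
\end{equation}
Moreover, with $C$ independent of $n$,
\begin{equation}\label{eq:bound}
\sup_{0\le t\le T}\|z_n(t)\|_X+\|y_n\|_{L^2(Y)}\le C .
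\end{equation}
\end{proposition}

\begin{proof}
Take $\zeta=\partial_tz_n$ in \eqref{eq:gal2} and $\zeta=y_n$ in \eqref{eq:gal1}. Since
$\cB(z_n,y_n,y_n)=0$, we get $\frac{d}{dt}E(z_n)=\langle y_n,\partial_tz_n\rangle=-\cA(y_n,y_n)$,
which is \eqref{eq:den}. As $G$ is bounded below and $E(z_n(0))\to E(z_0)$, this bounds
$\|z_n(t)\|_X$ and $\int_0^t\cA(y_n,y_n)$ uniformly in $n$ and $t$. In particular the solution is
global. By Korn's inequality \eqref{eq:bochner},
$\|y_n\|_Y^2\le C(\cA(y_n,y_n)+\|\bu_n\|^2)$, and \eqref{eq:bound} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}: existence of weak solutions}

Subsequences are not relabeled.

\subsubsection{Step 1: weak convergence at every time}

Let $\zeta\in Z_m$ and $n\ge m$. By \eqref{eq:gal1}, Proposition~\ref{prop:structure}(i) and
\eqref{eq:bound}, for $0\le s\le t\le T$,
\[
|\langle z_n(t)-z_n(s),\zeta\rangle|\le C\|\zeta\|_Z\int_s^t\|y_n\|_Y
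\le C\|\zeta\|_Z\,(t-s)^{1/2}.
\]
The space $Z_\infty$ has a countable basis. So the Arzel\`a--Ascoli theorem and a diagonal
argument give a subsequence along which $\langle z_n(\cdot),\zeta\rangle$ converges uniformly on
$[0,T]$ for every $\zeta\in Z_\infty$. Since $Z_\infty$ is dense in $X$, an element of $X$ is
determined by its products $\langle\cdot,\zeta\rangle$ with $\zeta\in Z_\infty$. The bounded
sequence $z_n(t)$ therefore has exactly one weak cluster point, that is,
\begin{equation}\label{eq:weak}
z_n(t)\wto z(t)=(\bu(t),\bQ(t))\quad\text{in }X\qquad\text{for every }t\in[0,T].
\end{equation}
The map $z$ is bounded and each $\langle z(\cdot),\zeta\rangle$ is continuous, so the same
reasoning gives $z\in BC_w([0,T];X)$. By dominated convergence, $z_n\wto z$ in $L^2(X)$. By
\eqref{eq:bound} we may also assume that $y_n\wto y$ in $L^2(Y)$. The first components of $y_n$
and $z_n$ agree, so $y=(\bu,-\bH)$ for some $\bH\in L^2(\bbL^2_S)$, and
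$\bu\in L^2(\bH^1_{t,\sigma})$.

\subsubsection{Step 2: strong convergence}

Proposition~\ref{prop:structure}(ii)--(iii), \eqref{eq:weak} and dominated convergence give
\begin{equation}\label{eq:cpt}
\int_0^T\|z_n-z\|_{Y'}^2\to0,\qquad G'(z_n)\to G'(z)\quad\text{in }L^2(X').
\end{equation}
Thus for fixed $\zeta\in Z_\infty$ each term of \eqref{eq:gal2} converges weakly in $L^2(0,T)$.
Using a countable basis of $Z_\infty$ and then density, we find that for a.e.\ $t$
\begin{equation}\label{eq:lim2}
\langle y,\zeta\rangle=(z,\zeta)_X+G'(z)\zeta\qquad\text{for all }\zeta\in X .
\end{equation}
Now take $\zeta=z_n(t)$ in \eqref{eq:gal2} and $\zeta=z(t)$ in \eqref{eq:lim2}. By \eqref{eq:cpt},
both products below pair a weakly convergent factor with a strongly convergent one, so
\[
\int_0^T\|z_n\|_X^2=\int_0^T\big[\langle y_n,z_n\rangle-G'(z_n)z_n\big]
\ \longrightarrow\ \int_0^T\big[\langle y,z\rangle-G'(z)z\big]=\int_0^T\|z\|_X^2 .
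\]
In a Hilbert space, weak convergence and convergence of the norms imply strong convergence. Hence
\begin{equation}\label{eq:strong}
z_n\to z\quad\text{in }L^2(X).
\end{equation}

\subsubsection{Step 3: evolution equation and energy inequality}

Fix $\zeta\in Z_\infty$ and integrate \eqref{eq:gal1} over $(0,t)$. The form $\cB$ is bounded and
trilinear, $z_n$ converges strongly and $y_n$ weakly. We may therefore pass to the limit:
\begin{equation}\label{eq:lim1}
\langle z(t),\zeta\rangle+\int_0^t\big[\cA(y,\zeta)+\cB(z,y,\zeta)\big]ds
=\langle z_0,\zeta\rangle\qquad\text{for every }t\in[0,T].
\end{equation}
By density this holds for all $\zeta\in Z$. Given $\xi\in C^1([0,T];Z)$ with $\xi(T)=0$, take
$\zeta=-\partial_t\xi(t)$ in \eqref{eq:lim1} and integrate in $t$. Fubini's theorem yields
\begin{equation}\label{eq:limxi}
\int_0^T\big[-\langle z,\partial_t\xi\rangle+\cA(y,\xi)+\cB(z,y,\xi)\big]dt
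=\langle z_0,\xi(0)\rangle .
\end{equation}
Next, $G(z_n(t))\to G(z(t))$ for every $t$, while $\|\cdot\|_X^2$ and
$\int_0^t\cA(\cdot,\cdot)$ are weakly lower semicontinuous on $X$ and on $L^2(Y)$. So
\eqref{eq:den} gives
\begin{equation}\label{eq:limen}
E(z(t))+\int_0^t\cA(y,y)\,ds\le E(z_0)\qquad\text{for every }t\in[0,T].
\end{equation}

\subsubsection{Step 4: identification of the molecular field}

With $\zeta=(0,\bR)$, equation \eqref{eq:lim2} says that for a.e.\ $t$
\[
L(\nM\bQ,\nM\bR)=-(\bH+\cP F'[\bQ],\bR)\qquad\text{for all }\bR\in\bbH^1_S .
\]
Neither side changes when a general $\bR\in\bbH^1$ is replaced by $\cP\bR$, so the identity holds
for all $\bR\in\bbH^1$. It is thus a scalar Poisson equation for each entry of $\bQ$. Its right
side has zero mean, as constant $\bR$ show. It belongs to $L^2(\bbL^2)$, because $F'$ is cubic and
$\bQ\in L^\infty(\bbH^1)\subset L^\infty(\bbL^6)$. Proposition~\ref{prop:poisson} with $p=2$,
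applied to $\bQ$ minus its mean, gives $\bQ\in L^2(\bbH^2_S)$ and $\bH=\bH[\bQ]$.

By \eqref{eq:coupling}, equation \eqref{eq:limxi} with $\xi=(\bw,0)$ is now \eqref{eq:wmom}. With
$\xi=(0,\bPsi)$ it is \eqref{eq:wkin}, and \eqref{eq:limen} is \eqref{eq:wen}. Hence $(\bu,\bQ)$
is a weak solution. \qed

\subsection{Proof of Theorem~\ref{thm:pressure}: recovery of the pressure}

As in \cite{BNS}, we reduce the problem to gradient test functions and argue by duality. For a
scalar $q$ with mean $\bar q$, put $\cJ q=\nG\Delta_M^{-1}(q-\bar q)$. By
Proposition~\ref{prop:poisson}, $\cJ:L^p\to\bW^{1,p}_t\subset\bL^\infty$ is bounded for
$d<p\le4$. Its adjoint therefore restricts to a bounded map $\cJ^*:\bL^1\to L^{p^*}_\#$, which
does not depend on $p$ because $L^4$ is dense in $L^p$. Integration by parts \eqref{eq:div} shows
that
\begin{equation}\label{eq:split}
\bw-\cJ\divG\bw\in\bW^{1,4}_{t,\sigma}\qquad\text{for all }\bw\in\bW^{1,4}_t .
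\end{equation}

Let $\bw$ be as in \eqref{eq:wpress} and put $\bg=\cJ\divG\bw$. Then $\cR(\bw)=\cR(\bg)$ by
\eqref{eq:split} and \eqref{eq:wmom}. Since $\bg$ and $\partial_t\bg$ are gradients,
$(\bu,\partial_t\bg)=(\bu_0,\bg(0))=0$. By Lemma~\ref{lem:korn} the matrix $\nG\bg$ is symmetric,
so $(\bSig_\G,\nG\bg)=0$ and $(\bD\bu,\bD\bg)=-(\Ric\,\bu,\bg)$. What remains is
\[
\cR(\bw)=\int_0^T(\bff,\cJ\divG\bw)\,dt,\qquad
\bff:=\rho(\nG\bu)\bu-2\mu\,\Ric\,\bu+\bH:\nM\bQ+2\bB\bSig\bnu .
\]
The Cauchy--Schwarz inequality gives
$\|\bff\|_{0,1}\le C(\|\bu\|_1\|\bu\|+\|\bu\|+\|\bQ\|_1\|\bH\|)$. Hence
$\pi:=\rho^{-1}\cJ^*\bff$ lies in $L^2(L^{4/3}_\#)$ and satisfies \eqref{eq:wpress}, and the
choice $p=d+\varepsilon$ gives \eqref{eq:pest}.

Suppose that two pressures satisfy \eqref{eq:wpress} for all $\bw=\eta(t)\bP\bphi$. The fields
$\bP\bphi$ are dense in $\bW^{1,4}_t$, and $\divG$ maps $\bW^{1,4}_t$ onto $L^4_\#$ because
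$\divG\cJ q=q-\bar q$. The difference of the two pressures thus annihilates $L^4_\#$ for a.e.\
$t$. Since it has zero mean, it vanishes. \qed

\begin{remark}[other test functions]
If $\G$ is of class $C^{2,1}$, then $\cJ\divG$ is also bounded on $\bH^2_t$, by
\cite[Theorem 8.10]{GT} in charts. The same proof, with $\bw\in C^1([0,T];\bH^2_t)$, then gives
the pressure for every weak solution in the sense of \cite{BNS}.
\end{remark}

\begin{remark}[initial values]\label{rem:initial}
Let $\bv\in\bL^2_{t,\sigma}$ and $\bw\in\bW^{1,4}_t$. Gradients are orthogonal to
$\bL^2_{t,\sigma}$, so \eqref{eq:split} gives $\|\bv-(\bw-\cJ\divG\bw)\|\le\|\bv-\bw\|$. As
$\bW^{1,4}_t$ is dense in $\bL^2_t$, it follows that $X=\bL^2_{t,\sigma}\times\bbH^1_S$.
Consequently the solution constructed above satisfies $z(0)=(\bu_0,\bQ_0)$. Moreover,
\eqref{eq:limen} and the weak continuity of $z$ and $G$ give
$\limsup_{t\downarrow0}\|z(t)\|_X\le\|z_0\|_X$. So the initial values are attained strongly in
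$\bL^2\times\bbH^1$.
\end{remark}

\end{document}
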